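\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{quest}[lem]{Question}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\cA{\mathscr{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\bbR{\mathbb{R}}
\newcommand\pP{\mathbb{P}}
\newcommand\bz{\mathbf{z}}
\newcommand\bx{\mathbf{x}}
\newcommand\rk{\operatorname{rank}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Combinatorial Types of Nonattacking Riders]{The Number of Combinatorial Types\\ of Nonattacking Chess Riders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rider is a chess piece, like the queen, that moves any distance in each of a fixed set of directions. Chaiken, Hanusa, and Zaslavsky asked whether the number of combinatorial types of configuration of $q$ nonattacking riders depends only on the number $r$ of directions, and what the formula is. We prove that for every rider with $r\geq3$ the number is $q!\,(c_r+o(1))^q$, where $c_r$ is the minimum of an explicit function of one variable. For queens and nightriders alike the constant is about $21.127$. The exact number, by contrast, depends on the directions whenever $q,r\geq4$. The asymptotic formula extends to all dimensions, and it also counts the ways in which the columns of a real matrix of given rank can be ordered.

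The proof rests on a study of the slope matroid. Its minors include all simple rational matroids, yet in the absence of short cycles its rank function is asymptotically that of a matching problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Preview}\label{intro}

Place $q$ nonattacking queens on a large chessboard and slide them about, never letting one attack another. Two placements that can be joined in this way have the same \emph{combinatorial type}. There are finitely many types, however large the board. How many?

The question comes from the $q$-Queens Problem of Chaiken, Hanusa, and Zaslavsky \cite{CHZ}. They proved that the number of nonattacking placements of $q$ copies of a rider $\pP$ on an $n\times n$ board is a quasipolynomial $u_\pP(q;n)$ in $n$. Two of its values depend on $q$ alone and have a special meaning. For queens, the value at $n=q$ is the answer to the classical $n$-Queens Problem, whose growth constant was found by Simkin \cite{Sim}. The value at $n=-1$ is the number $t_\pP(q)$ of types of unlabelled pieces \cite[Theorem~5.3]{CHZ}. Question~7.1 of \cite{CHZ} asks whether $t_\pP(q)$ is determined by the number of moves of $\pP$ and, if it is, by what formula.

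We find the growth constant at $n=-1$ for every rider. If $\pP$ has $r\geq3$ moves, then (Theorem~\ref{T:main})
\begin{equation}\label{E:intro}
t_\pP(q)=q!\,(c_r+o(1))^q,
\qquad
c_r=\min_{\lambda>0}\ \Big(\frac{r\lambda}{r-2}\Big)^{r-2}\ \sum_{j=0}^{r-2}\binom rj\frac1{(e^\lambda-1)^{j}} .
\end{equation}
Numerically, $c_3\approx8.237$ and $c_4\approx21.127$. So to this order of accuracy only the number of moves matters. For the exact count the answer is negative: whenever $q,r\geq4$, there are two riders with $r$ moves that have different numbers of types (Theorem~\ref{T:depends}).

The difficulty is that the number of types is a sum over all intersection subspaces of a hyperplane arrangement, and nobody can list those subspaces. They are the closed sets of the \emph{slope matroid}, whose description is one of the two problems singled out in \cite{CHZ} as most important. We show that this matroid contains every simple rational matroid as a minor (Theorem~\ref{T:universal}). We also show that its complexity is, approximately, a local phenomenon. If the incidences between pieces and lines form no short cycles, then the rank is given by Hall's marriage theorem, up to an error that is a small fraction of $q$, whatever the slopes may be (Theorem~\ref{T:rank}). That is why the slopes disappear from \eqref{E:intro}.

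\medskip
Here is the problem in the generality in which we solve it. Fix integers $r>d\geq2$ and linear forms $\phi_1,\dots,\phi_r$ on $\bbR^d$ in \emph{general position}, meaning that any $d$ of them are linearly independent. A configuration $\bz=(z_1,\dots,z_q)$ of points of $\bbR^d$, called \emph{pieces}, is \emph{nonattacking} if no form takes the same value on two pieces. Each form then puts $[q]=\{1,\dots,q\}$ in a linear order, and the $r$-tuple of these orders is the \emph{labelled type} of $\bz$. A rider is the case $d=2$, with one rational form vanishing on each move. The queen has the forms $x$, $y$, $x+y$, $x-y$. For a rider the number of labelled types is $q!\,t_\pP(q)$, on a board of any shape \cite[Section~5]{CHZ}.

We also let the forms vary. The labelled types that occur for at least one choice of forms are the $r$-tuples of orders obtained by sorting the columns of a real $q\times r$ matrix of rank at most $d$ that has no ties in any column. This is a nonlinear counting problem, but it turns out to have the same growth constant as each of the linear ones.

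\medskip
What was known about $t_\pP(q)$ concerns few pieces or few moves. It equals $1$ for $r=1$ and $q!$ for $r=2$, and $t_\pP(2)=r$ \cite[Section~5]{CHZ}. Hanusa and Zaslavsky \cite{HZ} proved that $t_\pP(3)=r(r^2+3r-1)/3$ and that all riders with three moves have the same number of types. They gave no formula for that number, and they speculated that independence of the moves might continue for $q,r\geq4$. The other values they list, which reach $q=6$, come from empirical formulas collected by Kot\v{e}\v{s}ovec \cite{Kot}. Elementary estimates, by inserting one piece at a time and by counting hyperplanes, place the growth rate for queens between $6$ and $e^4$. We know of no earlier proof that a growth constant exists for any rider with more than two moves. As for the matroid, Whiteley's theory of parallel drawings \cite{Wh} gives the rank when each line has its own generic slope, whereas here a few fixed slopes are used many times.

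Several of our tools have precedents. Asymptotic ranks of sparse random matrices, and their connection with matchings, are studied in \cite{BLS,CEGHR}. Our rank theorem is deterministic and borrows L\"uck's device \cite{Lu} of controlling small singular values by a determinant. The iteration in Section~\ref{upper} is of the kind used for cores and orientations of random hypergraphs \cite{GW,Le}. Classifying regions by a nearest point, as in Section~\ref{topatterns}, is an idea found in \cite{KS}.

\medskip
Section~\ref{background} collects facts about arrangements and random permutations. Section~\ref{patterns} introduces line patterns, which are combinatorial stand-ins for subspaces weighted by the M\"obius function. Section~\ref{slope} treats the slope matroid. In Section~\ref{counting} we count the patterns that satisfy Hall's condition with nothing to spare; this is where the constant arises. Section~\ref{types} passes between patterns and types and completes the proofs. We close with open questions and a dictionary of notation.

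%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperplanes, Chains, and Random Permutations}\label{background}

\subsection{Regions}\

Let $\cA$ be a finite set of linear hyperplanes in $\bbR^n$, and let $\rho(\cA)$ be its number of regions. The intersections of hyperplanes, ordered by reverse inclusion, form a geometric lattice with bottom element $\hat0=\bbR^n$ and M\"obius function $\mu$. Zaslavsky's theorem \cite{Za} says that $\rho(\cA)=\sum_\cV|\mu(\hat0,\cV)|$. For the arrangement $\cA^\cU$ induced in an intersection subspace $\cU$, it gives $\rho(\cA^\cU)=\sum_{\cV\geq\cU}|\mu(\cU,\cV)|$.

The next lemma will let us count regions by means of subspaces whose dimension is not very small. It is a weighted relative of the face inequalities in \cite{FST}.

\begin{lem}\label{L:flag}
For every $j$,
\[
\sum_{\dim\cU=j}|\mu(\hat0,\cU)|\,\rho(\cA^\cU)\leq\binom nj\rho(\cA).
\]
\end{lem}

\begin{proof}
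Order the hyperplanes. Label each covering pair $\cU<\cU'$ by the least hyperplane that contains $\cU'$ but not $\cU$. It is well known that $|\mu(\cU,\cV)|$ is the number of maximal chains of $[\cU,\cV]$ whose labels decrease \cite{Bj}.

Take any maximal chain $\hat0=\cU_0<\dots<\cU_k=\cV$, with labels $\cH_1,\dots,\cH_k$. The labels are independent and $\cU_i=\cH_1\cap\dots\cap\cH_i$. Suppose a hyperplane $\cH$ contains the intersection of a set $B$ of labels. Expand its equation in the equations of $B$, and let $i$ be the largest index that is used. Then $\cH$ contains $\cU_i$ but not $\cU_{i-1}$, so $\cH\geq\cH_i\geq\min B$. It follows that intersecting the labels in decreasing order produces a chain with those same labels. Hence the maximal chains of $[\hat0,\cV]$ have at most $|\mu(\hat0,\cV)|$ different label sets.

Now $\sum_\cU|\mu(\hat0,\cU)|\,|\mu(\cU,\cV)|$, summed over $\cU\leq\cV$ of dimension $j$, counts the maximal chains of $[\hat0,\cV]$ whose first $n-j$ labels decrease and whose remaining labels decrease. Such a chain is determined by its label set and the choice of the first $n-j$ labels. So the sum is at most $\binom nj|\mu(\hat0,\cV)|$. Add over $\cV$.
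\end{proof}

We also use Warren's theorem \cite{Wa}, in the form that allows zero signs \cite{Al}: for fixed $k$, any $s$ real polynomials of degree at most $D$ in $k$ variables take $O((sD)^k)$ different sign vectors.

\subsection{The Ewens distribution}\

Let $\theta>0$ and write $\theta^{(n)}=\theta(\theta+1)\cdots(\theta+n-1)$. An \emph{Ewens permutation} of $[n]$ equals a given permutation with $L$ cycles with probability $\theta^L/\theta^{(n)}$. The \emph{restriction} of a permutation to a set $S$ is obtained by erasing the other elements from its cycles. We need three standard facts (see \cite[Chapter~3]{Pi}).

\begin{enumerate}
\item[(E1)] An Ewens permutation can be built one element at a time, by independent choices. Element $i+1$ starts a new cycle with probability $\theta/(\theta+i)$, and is inserted just after any given earlier element with probability $1/(\theta+i)$. The elements may be taken in any order. In particular, every restriction is an Ewens permutation.

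\item[(E2)] Condition on the restriction to a set $S$ of size $m\geq1$. The other elements whose cycles meet $S$ form a prescribed $k$-set with probability $m^{(k)}\theta^{(n-m-k)}/(m+\theta)^{(n-m)}$. Equivalently, one draws $X\in(0,1)$ with density
\[
\frac{\theta^{(m)}}{(m-1)!}\,x^{m-1}(1-x)^{\theta-1}
\]
and puts each element in that set independently with probability $X$. The elements left over carry an Ewens permutation.

\item[(E3)] If $n\to\infty$ and $n/\theta\to\kappa\in(0,\infty)$, the number of further elements in the cycle of a given element tends in law to the geometric distribution on $\{0,1,2,\dots\}$ with mean $\kappa$. Given their number, those elements are uniformly random. The rest carry an Ewens permutation.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Line Patterns}\label{patterns}

From now on $r>d\geq2$ are fixed and
\[
h:=r-d.
\]
The \emph{move arrangement} $\cA_q$ in $\bbR^{dq}$ consists of the hyperplanes $\phi_a(z_i)=\phi_a(z_j)$ for $a\in[r]$ and $i\neq j$. Its regions correspond to the labelled types.

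\subsection{Patterns and their subspaces}\label{subspaces}\

A \emph{pattern} on a set of pieces is an $r$-tuple $\sigma=(\sigma_1,\dots,\sigma_r)$ of permutations of that set. The cycles of $\sigma_a$, including fixed points, are the \emph{lines} of direction $a$. Lines of the same direction are \emph{parallel}. Each piece lies on exactly $r$ lines. The \emph{incidence graph} $\Gamma(\sigma)$ is the bipartite graph that joins each piece to its lines.

For a set $S$ of pieces let $L(S)$ be the number of lines that meet $S$, and define the \emph{surplus}
\[
s(S):=L(S)-h|S|.
\]
It depends only on the restriction $\sigma|_S$. We write $s(\sigma)$ for the surplus of the set of all pieces. A pattern is \emph{admissible} if $s(S)\geq0$ for every $S$. It is \emph{tight} if it is admissible and $s(\sigma)=0$. By Hall's theorem, $\sigma$ is admissible if and only if every piece can be made the \emph{owner} of $h$ of its lines so that no line has two owners. Exactly $s(\sigma)$ lines are then unowned. None of these notions involves the forms.

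A pattern on $[q]$ determines an intersection subspace of $\cA_q$, namely
\[
\cU(\sigma):=\{\bz:\text{for each $a$, the value $\phi_a(z_i)$ is constant on each line of direction $a$}\}.
\]
The constant value on a line is that line's \emph{coordinate}. A line with $k$ pieces imposes $k-1$ equations, so $\dim\cU(\sigma)\geq dq-(rq-L([q]))=s(\sigma)$. We call $\sigma$ \emph{independent} if equality holds.

It is convenient to take the coordinates of the lines as unknowns. Fix an $h\times r$ matrix $C$ whose rows are a basis of the linear relations among $\phi_1,\dots,\phi_r$. By general position, any $h$ columns of $C$ are independent, and
\begin{equation}\label{E:three}
\text{a nonzero vector in the row space of $C$ has at least $d+1\geq3$ nonzero entries.}
\end{equation}
Let $M(\sigma)$ be the matrix with a column for each line and $h$ rows for each piece, those rows containing a copy of $C$ in the columns of the piece's lines and zeros elsewhere. Taking coordinates identifies $\cU(\sigma)$ with the kernel of $M(\sigma)$. Therefore
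\begin{equation}\label{E:dim}
\dim\cU(\sigma)=s(\sigma)+hq-\rk M(\sigma).
\end{equation}
Thus $\sigma$ is independent exactly when the rows of $M(\sigma)$ are. Since the rows of a set $S$ occupy only $L(S)$ columns, an independent pattern is admissible.

A pattern is \emph{exact} if it is independent and no two distinct parallel lines have equal coordinates throughout $\cU(\sigma)$.

\begin{lem}\label{L:exact}
The number of exact patterns on $[q]$ with surplus $j$ is at most
\[
\binom{dq}{j}\frac{r^j}{j!}\,\rho(\cA_q).
\]
\end{lem}

\begin{proof}
Let $\sigma$ be such a pattern and put $\cU=\cU(\sigma)$. The hyperplanes that contain $\cU$ are just those given by two pieces on a common line. By independence, $[\hat0,\cU]$ is a product of partition lattices, one for each line $\ell$. So $|\mu(\hat0,\cU)|=\prod_\ell(|\ell|-1)!$. This is the number of ways to order the lines cyclically, that is, the number of exact patterns with subspace $\cU$.

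Choose $j$ lines whose coordinates form a basis of the dual space of $\cU$, say $j_a$ of direction $a$. The chosen lines of each direction can be put in any order, so $\rho(\cA_q^\cU)\geq\prod_aj_a!\geq j!/r^j$. Now apply Lemma~\ref{L:flag}.
\end{proof}

\subsection{Changing the surplus}\

Let $A_j(q)$ be the number of admissible patterns on $[q]$ with surplus $j$, where $0\leq j\leq dq$. Let $b_q:=A_0(q)$ be the number of tight patterns.

\begin{lem}\label{L:surplus}
For $q\geq1$:
\begin{enumerate}
\item[(a)] $b_{q+1}\geq q^d\,b_q$.
\item[(b)] $A_j(q)\leq b_{q+j}$.
\item[(c)] $A_j(q)\leq A_{j-1}(q)$ if $j\geq r+r\sqrt{2q}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), insert a new piece anywhere in the cycles of $\sigma_1,\dots,\sigma_d$. In the other $h$ directions give it new lines, which it owns.

For (b), suppose $j\geq1$. Insert a new piece into an unowned line and into existing lines of $d$ other directions, and give it $h-1$ new lines. It owns those and the unowned line. The old pattern is recovered by restriction, so $A_j(q)\leq A_{j-1}(q+1)$.

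For (c), encode each permutation by the choices in (E1). This gives a forest in which every element is a root or has a smaller parent, and whose trees are the cycles. An admissible pattern with surplus $j$ has at least $j(j-r)/2r\geq rq$ pairs of parallel unowned lines. Join such a pair by making the larger root a child of the smaller. The result is admissible with surplus $j-1$. It arises in at most $rq$ ways, since the operation is undone by deleting a forest edge.
\end{proof}

A \emph{split} multiplies one $\sigma_a$ by a transposition of two elements of the same cycle, thereby cutting that line into two arcs. A split preserves admissibility and raises $s(\sigma)$ by $1$. With at most $r$ splits we can \emph{isolate} a piece, that is, make it a fixed point of every $\sigma_a$ without changing the restriction to the other pieces.

\begin{lem}\label{L:splits}
At most $(rq^2)^j/j!$ patterns on $[q]$ can be turned into a given pattern by $j$ splits.
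\end{lem}

\begin{proof}
If $i$ splits are applied to $\sigma_a$, the old and new permutations differ by a product of $i$ transpositions and no fewer. The number of such products is the $i$th elementary symmetric function of $1,\dots,q-1$, which is at most $q^{2i}/i!$. Sum over the distributions of $j$ splits among the directions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Slope Matroid}\label{slope}

The \emph{slope matroid} is the matroid of $\cA_q$. A set of move hyperplanes defines a graph on $[q]$ for each direction. If $\sigma$ is a pattern whose lines are the components of these graphs, the set has rank $dq-\dim\cU(\sigma)$. So describing the matroid amounts to finding $\dim\cU(\sigma)$.

\subsection{Incidence theorems}\

It is suggested in \cite[Section~7.2]{CHZ} that an exact description would require all rational incidence theorems. That is already so for three moves. Given a rider with at least three moves, we may change coordinates rationally and rescale the forms so that $\phi_1=x$, $\phi_2=y$, $\phi_3=x+y$.

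\begin{lem}\label{L:grid}
Let $I$ be a finite interval of integers containing $0$ and $1$. Index pieces $z_{uv}=(x_{uv},y_{uv})$ by $u,v\in I^k$. Let $\cU$ be the intersection subspace on which $x_{uv}$ depends only on $u$, $y_{uv}$ only on $v$, and $x_{uv}+y_{uv}$ only on $u+v$. Then $\cU$ consists of the configurations
\[
z_{uv}=z_{00}+(u\cdot w,\ v\cdot w),\qquad z_{00}\in\bbR^2,\ w\in\bbR^k.
\]
\end{lem}

\begin{proof}
These configurations lie in $\cU$. Conversely, write $x_{uv}=f(u)$ and $y_{uv}=g(v)$. For a unit coordinate vector $\mathbf e_i$ we have $f(u+\mathbf e_i)+g(v)=f(u)+g(v+\mathbf e_i)$ whenever the terms are defined. So all differences of $f$ and of $g$ in direction $\mathbf e_i$ have a common value $w_i$.
\end{proof}

\begin{thm}\label{T:universal}
For any rider with at least three moves, every simple matroid that is representable over the rationals is a minor of the slope matroid for all large $q$.
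\end{thm}

\begin{proof}
Represent the matroid by integer vectors $u\in I^k$. Delete the hyperplanes that involve pieces other than those of Lemma~\ref{L:grid}, and contract the hyperplanes that contain $\cU$. The contraction is represented by the restrictions of the remaining equations to $\cU$, and $x_{u0}-x_{00}$ restricts to $u\cdot w$.
\end{proof}

\subsection{The rank when there are no short cycles}\

Define the \emph{deficiency} $\delta(\sigma):=\max_S(-s(S))$. It is nonnegative, since $S$ may be empty, and it is zero exactly when $\sigma$ is admissible.

\begin{thm}[Rank Theorem]\label{T:rank}
Fix forms in general position. For every $\epsilon>0$ there is a number $g$ such that, for every $q$ and every pattern $\sigma$ on $[q]$ whose incidence graph has no cycle of length at most $g$,
\[
s(\sigma)+\delta(\sigma)\ \leq\ \dim\cU(\sigma)\ \leq\ s(\sigma)+\delta(\sigma)+\epsilon q .
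\]
\end{thm}

Some hypothesis is needed. Four queens at the corners of a square give a pattern with $s=2$, $\delta=0$, and dimension $3$, and one can take many disjoint copies of it.

The idea of the proof is to make $M(\sigma)$ generic by attaching a complex phase to each incidence. The phases cannot be detected within a tree.

\begin{proof}
Put $M=M(\sigma)$ and $\nu=hq-\delta(\sigma)$. For every $S$ we have $\rk M\leq h(q-|S|)+L(S)$, so $\rk M\leq\nu$. By \eqref{E:dim} this is the first inequality. For the second it suffices, after renaming $\epsilon$, to prove that $\rk M\geq\nu-(h+2)\epsilon q$ for $0<\epsilon<1$.

By the deficiency form of Hall's theorem, $\nu$ lines can be given owners so that no piece owns more than $h$. Discard the lines with more than $r/\epsilon$ pieces. There are at most $\epsilon q$ of them. Let $M_1$ be the matrix of the remaining columns, and let $\nu_1\geq\nu-\epsilon q$ be the number of those columns that are owned.

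Let $\omega=(\omega_{i\ell})$ assign a complex number of modulus $1$ to each incident pair of a piece $i$ and a line $\ell$. Form $M_\omega$ from $M_1$ by multiplying the entries in the rows of $i$ and the column of $\ell$ by $\omega_{i\ell}$. These matrices have bounded entries, and a bounded number of nonzero entries in each row and column. So their operator norms are at most some $B\geq1$ that depends only on $C$ and $\epsilon$.

If piece $i$ owns $k_i$ of the remaining lines, choose $k_i$ of its rows that give a nonzero minor in those columns. All the chosen rows and all the owned columns define a minor of $M_\omega$ of order $\nu_1$, which is a polynomial in $\omega$. In its Laplace expansion by the rows of the separate pieces, different distributions of the columns among the pieces give different monomials. The monomial of the actual ownership has a coefficient of modulus at least $\gamma^q$, where $\gamma\in(0,1]$ is a lower bound for the moduli of the nonzero minors of $C$. No coefficient of a polynomial exceeds its maximum modulus on the unit torus. So we can fix $\omega$ for which the minor has modulus at least $\gamma^q$.

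The product of the $\nu_1$ largest singular values of $M_\omega$ is then at least $\gamma^q$. If $k$ of them are less than $\eta<1$, then $\gamma^q\leq\eta^kB^{hq}$. Choose $\eta$, depending only on $C$ and $\epsilon$, so that this forces $k\leq\epsilon q$. Then choose an integer $p$ so that the polynomial
\[
f(x):=1-(1-x/B^2)^p
\]
satisfies $f(\eta^2)\geq1-\epsilon$. It increases from $0$ to $1$ on $[0,B^2]$. Consequently,
\[
\rk M\geq\tr f(M_1^*M_1)
\qquad\text{and}\qquad
\tr f(M_\omega^*M_\omega)\geq(1-\epsilon)(\nu-2\epsilon q)\geq\nu-(h+2)\epsilon q.
\]

Take $g=2p$. Each trace is a sum over closed walks of length at most $2p$ in $\Gamma(\sigma)$. In the second trace, a step from $i$ to $\ell$ contributes the extra factor $\omega_{i\ell}$, and the reverse step contributes its conjugate. Every such walk lies in a tree, so it crosses each edge equally often in both directions. The phases cancel, and the two traces are equal.
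\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Tight Patterns}\label{counting}

This section does not involve the forms. Define
\begin{equation}\label{E:c}
F(\lambda):=\Big(\frac{r\lambda}{h}\Big)^h\ \sum_{j=0}^h\binom rj(e^\lambda-1)^{-j},
\qquad
c=c_{r,d}:=\min_{\lambda>0}F(\lambda).
\end{equation}

\begin{thm}\label{T:tight}
The number of tight patterns on $[m]$ is $b_m=m!^d\,(c+o(1))^m$.
\end{thm}

We measure $b_m$ by how often tight patterns occur inside a larger random pattern. Certain occurrences are nearly unique, which bounds $b_m$ above. On the other hand, a nearly tight pattern must occur just before a growing random pattern ceases to be admissible, which bounds $b_m$ below.

\subsection{The constant}\

For $\bx=(x_1,\dots,x_r)\in(0,1)^r$, let $G(\bx)$ be the probability of at least $d$ successes in $r$ independent trials with success probabilities $x_a$. Write $G(x)$ when all $x_a=x$. Let $Q(x)$ be the probability of at least $d$ successes in $r-1$ trials of probability $x$, and put
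\[
R(x):=\frac{1-x}{x}\,Q(x).
\]
With $x=1-e^{-\lambda}$ we have
\begin{equation}\label{E:FG}
F(\lambda)=\Big(\frac{r\lambda}h\Big)^h\,\frac{G(x)}{x^r}.
\end{equation}

\begin{lem}\label{L:calculus}
There is a number $\lambda_*>0$ such that $F$ strictly decreases on $(0,\lambda_*]$ and strictly increases on $[\lambda_*,\infty)$. At $x_*=1-e^{-\lambda_*}$ we have $hG(x_*)=r\lambda_*R(x_*)$. The function $R$ strictly decreases on $[x_*,1]$.
\end{lem}

\begin{proof}
Primes denote derivatives with respect to $x$. We have
\[
G'=r\binom{r-1}{d-1}x^{d-1}(1-x)^h,\qquad xG'=r(G-Q),\qquad r(1-x)Q'=hG'.
\]
The last identity gives $rxR'=hG'-rQ/x$. Setting $\Psi:=hG-r\lambda R$, we obtain
\[
(\log F)'=\frac{\Psi}{\lambda(1-x)G},\qquad \Psi'=r(x-\lambda)R' .
\]
Moreover,
\[
\frac{xR'}{x^{d-1}(1-x)^h}=h\binom{r-1}{d-1}-\sum_{j=d}^{r-1}\binom{r-1}{j}\frac{x^{j-d}}{(1-x)^{j-d+1}} .
\]
The right side strictly decreases from $(d-1)\binom{r-1}d>0$ to $-\infty$. So $R$ first rises and then falls. Since $\lambda>x$, the function $\Psi$ falls while $R$ rises and rises while $R$ falls. Its limits at $0$ and $1$ are $0$ and $h$. Hence it has a single zero $x_*$, where it changes from negative to positive, and this zero lies in the interval where $R$ falls.
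\end{proof}

\subsection{Saturated sets}\

Let $\sigma$ be a random pattern on $[n]$ made of $r$ independent Ewens permutations with parameter $\theta$. Call a set $S$ of pieces \emph{saturated} if each piece outside $S$ lies on fewer than $d$ lines that meet $S$. Let $|S|=m\geq1$, and let $\tau$ be a pattern on $S$ with $L$ lines. Applying (E1) and (E2) in each direction, with variables $X_1,\dots,X_r$, gives
\begin{multline}\label{E:saturated}
\Pr(\sigma|_S=\tau\text{ and $S$ is saturated})\\
=\frac{\theta^L}{(m-1)!^r}\int_{(0,1)^r}(1-G(\bx))^{n-m}\prod_{a=1}^rx_a^{m-1}(1-x_a)^{\theta-1}\,d\bx .
\end{multline}

\subsection{The upper bound}\label{upper}\

\begin{lem}\label{L:upper}
We have $b_m\leq m!^d\,c^m\,e^{o(m)}$.
\end{lem}

\begin{proof}
In this proof $x=x_*$, $\lambda=\lambda_*$, and $G=G(x_*)$. Take
\[
n=\lfloor m/G\rfloor,\qquad\theta=\frac{hm}{r\lambda}.
\]
Then $\theta/n\to R(x)$ by Lemma~\ref{L:calculus}.

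Fix an $m$-set $S$ and generate $\sigma$ as in (E2). Let $E_S$ be the event that $\sigma|_S$ is tight, $S$ is saturated, and $|X_a-x|\leq1/m$ for all $a$. On this cube the integrand in \eqref{E:saturated} is within a constant factor of $(1-G)^{n-m}x^{rm}e^{-hm}$. Also $\binom nm(1-G)^{n-m}=G^{-m}e^{o(m)}$. By Stirling's formula and \eqref{E:FG},
\begin{equation}\label{E:expected}
\binom nm\Pr(E_S)=b_m\,\frac{\theta^{hm}e^{-hm}}{m!^r}\Big(\frac{x^r}{G}\Big)^me^{o(m)}
=\frac{b_m}{m!^d\,c^m}\,e^{o(m)}.
\end{equation}
To bound the left side, we show that $S$ can be approximately recovered from $\sigma$.

At time $0$, say that every line \emph{holds} each of its pieces. At time $t+1$, a line $\ell$ holds one of its pieces $i$ if some other piece of $\ell$ is held at time $t$ by at least $d$ lines different from $\ell$. Let $S_t$ be the set of pieces held by at least $d$ lines at time $t$. It is determined by $\sigma$ alone.

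We may assume $b_m>0$. Condition on $E_S$. Call a line \emph{old} if it meets $S$, and \emph{new} otherwise. Since $\sigma|_S$ is tight, we can give every old line an owner in $S$, with $h$ lines for each owner. Then at all times every old line holds all its pieces other than its owner. This follows by induction, because the owner lies on $d$ further old lines, which it does not own. In particular $S\subseteq S_t$, and old lines always hold their pieces that are outside $S$.

Next we examine the new lines. Given the $X_a$, the pieces outside $S$ choose independently the directions in which their lines are old. Each does so by independent trials of probabilities $X_a$, conditioned on having fewer than $d$ successes. In each direction, with probability tending to $1$, the number of pieces on new lines is
\[
(1+o(1))\,(n-m)\frac{(1-x)(1-Q(x))}{1-G}=(1+o(1))\,n(1-x)(1-Q(x)),
\]
and these pieces carry an Ewens permutation.

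Start at a given piece outside $S$ and explore along new lines to any fixed depth. In a bounded number of steps, the chance of meeting a piece twice is $o(1)$. So by (E3) the exploration converges in law to a branching process. In it, each new line has a geometric number of further pieces, with mean
\[
\kappa=\frac{(1-x)(1-Q(x))}{R(x)}.
\]
For each such piece, the other $r-1$ lines are old with probability $x$ each, conditioned on fewer than $d$ being old.

Let $p_t$ be the probability in this process that a new line holds, at time $t$, the piece from which it was reached. Put $\xi_t=x+(1-x)p_t$. A further piece of that line is held at time $t$ by at least $d$ of its other lines with probability
\[
\pi_t=\frac{Q(\xi_t)-Q(x)}{1-Q(x)}.
\]
The geometric distribution gives $1-p_{t+1}=1/(1+\kappa\pi_t)$. Since $1-\xi_{t+1}=(1-x)(1-p_{t+1})$ and $Q(x)/R(x)=x/(1-x)$, this says that
\[
\frac{\xi_{t+1}}{1-\xi_{t+1}}=\frac{Q(\xi_t)}{R(x)},\qquad\xi_0=1 .
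\]
As $Q$ is increasing, $\xi_t$ decreases to a limit $\xi\in[x,1)$ with $R(\xi)=R(x)$. Lemma~\ref{L:calculus} forces $\xi=x$. Thus $p_t\to0$.

Fix $0<\epsilon<1$ and choose $t$ with $rp_t<\epsilon/2$. A piece of $S_t\setminus S$ must be held by a new line, since $S$ is saturated. By Markov's inequality, for large $m$ we have $|S_t\setminus S|\leq\epsilon n$ with conditional probability at least $1/2$. But for any one pattern $\sigma$, the number of sets $S\subseteq S_t$ with $|S_t\setminus S|\leq\epsilon n$ is at most $\sum_{i\leq\epsilon n}\binom ni\leq(e/\epsilon)^{\epsilon n}$. Hence
\[
\tfrac12\binom nm\Pr(E_S)\leq(e/\epsilon)^{\epsilon n}.
\]
Compare with \eqref{E:expected} and let $\epsilon\to0$.
\end{proof}

\subsection{The lower bound}\

\begin{proof}[Proof of Theorem~\ref{T:tight}]
Let $\theta\to\infty$ and build the random pattern one piece at a time, as in (E1), up to $n_0=\lfloor D\theta\rfloor$ pieces. The expected number of lines is at most $r(1+\theta\log(1+D))$. Choose the constant $D\geq1$ so that this is less than $hn_0/4$ for large $\theta$. Then the final pattern is inadmissible with probability at least $3/4$.

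Small sets are unlikely to be the cause. For a set $S$ of size $m$, the number $rm-L(S)$ is by (E1) a sum of independent indicators with total mean at most $rm^2/2\theta$. A negative surplus means that this number exceeds $dm$. For $m\leq\theta/r$ that has probability at most
\[
\frac{(rm^2/2\theta)^{dm}}{(dm)!}\leq\Big(\frac{rm}\theta\Big)^{2m}.
\]
There are at most $(eD\theta/m)^m$ sets of size $m$. Put $\eta=1/(5eDr^2)$. The probability that some set of size at most $\eta\theta$ has negative surplus is then at most $\sum_{m\geq1}5^{-m}=1/4$.

So with probability at least $1/2$ there is an $n<n_0$ such that the pattern on $[n]$ is admissible, while some subset of $[n+1]$ of size greater than $\eta\theta$ has negative surplus. Removing $n+1$ from that subset leaves a set of surplus less than $h$. Enlarge it to a set $S\subseteq[n]$ that is maximal subject to $s(S)<h$. Then $S$ is saturated in $[n]$. Indeed, a piece on $d$ or more lines that meet $S$ brings at most $h$ further lines, so it could be added without raising the surplus.

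Let $a_m=\sum_{j<h}A_j(m)$. Sum \eqref{E:saturated} over all possibilities for $n$, $S$, and $\sigma|_S$; the total is at least $1/2$. There are $O(\theta^2)$ pairs $(n,m)$, and $\binom nm(1-G(\bx))^{n-m}\leq G(\bx)^{-m}$. Hence for each large $\theta$ there are an integer $m$ with $\eta\theta/2\leq m\leq D\theta$ and a point $\bx\in(0,1)^r$ such that
\begin{equation}\label{E:forced}
e^{-o(m)}\leq\frac{a_m\,\theta^{hm}}{m!^r}\ \Phi^{-m}\prod_{a=1}^rx_a^{-1}(1-x_a)^{\theta-1},
\qquad\text{where }\Phi:=\frac{G(\bx)}{x_1\cdots x_r}.
\end{equation}

Write $x_a=1-e^{-\lambda_a}$, and let $\lambda$ be the mean of the $\lambda_a$. Then
\[
\Phi=\sum_{J\subseteq[r],\ |J|\leq h}\ \prod_{a\in J}\frac1{e^{\lambda_a}-1}.
\]
Each factor is log-convex, so $\Phi$ is a convex symmetric function of $(\lambda_1,\dots,\lambda_r)$. Therefore $\Phi\geq F(\lambda)(h/r\lambda)^h$. The terms $J=\varnothing$ and $J=\{a\}$ show also that $\Phi\geq1/x_a$. Put
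\[
m'=m-r,\qquad\theta'=\theta-1,\qquad u=\frac{r\lambda\theta'}{hm'} .
\]
The two bounds on $\Phi$ give
\[
\Phi^{-m}\prod_ax_a^{-1}(1-x_a)^{\theta-1}\leq\Phi^{-m'}e^{-r\lambda\theta'}
\leq\Big(\frac{m'}{e\theta'}\Big)^{hm'}\bigg[\frac{(ue^{1-u})^h}{F(\lambda)}\bigg]^{m'} .
\]
Since $\theta^{hm}(m'/e\theta')^{hm'}=m!^h\,e^{o(m)}$, inequality \eqref{E:forced} yields
\begin{equation}\label{E:am}
a_m\geq m!^d\,\bigg[\frac{F(\lambda)}{(ue^{1-u})^h}\bigg]^{m'}e^{-o(m)}.
\end{equation}
The bracket is at least $c$, because $ue^{1-u}\leq1$. So $a_m\geq m!^d\,c^m\,e^{-o(m)}$ for this particular $m=m(\theta)$.

It remains to locate $m$. Lemmas~\ref{L:surplus} and~\ref{L:upper} give $a_m\leq hb_{m+h}\leq m!^d\,c^m\,e^{o(m)}$. So the bracket in \eqref{E:am} tends to $c$. It follows that $u\to1$ and, by Lemma~\ref{L:calculus}, that $\lambda\to\lambda_*$. Thus $m/\theta\to r\lambda_*/h$.

Now fix $0<\epsilon<1$, and for large $q$ take $\theta=(1-\epsilon)hq/r\lambda_*$. Then $m=(1-\epsilon+o(1))q$. By Lemma~\ref{L:surplus}(a),
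\[
b_q\geq\frac{a_m}h\prod_{i=m+h}^{q-1}i^d\geq q!^d\,c^{(1-\epsilon)q}\,e^{-o(q)}.
\]
Letting $\epsilon\to0$ gives the lower bound that matches Lemma~\ref{L:upper}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configuration Types}\label{types}

Let $T(q)$ be the number of $r$-tuples of linear orders of $[q]$ obtained by sorting the columns of real $q\times r$ matrices of rank at most $d$ with no ties in any column. Such a matrix has the form $(\phi_a(z_i))$, and a small perturbation puts the forms in general position without changing the orders. So $T(q)$ counts the labelled types for all choices of forms together.

\begin{thm}[Growth Theorem]\label{T:main}
Let $r>d\geq2$, and let $c_{r,d}$ be given by \eqref{E:c}. For any fixed $r$ linear forms in general position on $\bbR^d$,
\[
\rho(\cA_q)=q!^d\,(c_{r,d}+o(1))^q\qquad\text{as }q\to\infty .
\]
The same formula holds for $T(q)$. In particular, every rider $\pP$ with $r\geq3$ moves has $t_\pP(q)=q!\,(c_{r,2}+o(1))^q$.
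\end{thm}

Since $\rho(\cA_q)\leq T(q)$, the theorem follows from Propositions~\ref{P:upper} and~\ref{P:lower} below.

\subsection{From types to patterns}\label{topatterns}\

\begin{prop}\label{P:upper}
We have $T(q)\leq q!^d\,c^q\,e^{o(q)}$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:surplus}(b,c), each $A_j(q)$ is at most $b_{q+i}$ for some $i=O(\sqrt q)$. By Theorem~\ref{T:tight}, there are thus at most $q!^d\,c^q\,e^{o(q)}$ admissible patterns on $[q]$. We shall assign an admissible pattern to each type so that no pattern is used more than $q^{O(1)}$ times.

For each type choose forms in general position that realize it. Introduce real offsets $\beta=(\beta_{ia})$, the same for all types, and put $v_{ia}(\bz)=\phi_a(z_i)+\beta_{ia}$. If $\sigma$ is independent for a system of forms, the equations saying that $v_{ia}$ is constant on each line of direction $a$ are solvable. Let $\bz(\sigma)$ be their solution of least Euclidean norm.

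The difference between the values of two distinct parallel lines at $\bz(\sigma)$ is a linear function of $\beta$. It is not identically zero, since adding a constant to the offsets along one line changes that line's value and does not change the equations. We have chosen only finitely many systems of forms, so we can fix $\beta$ to make all such differences nonzero.

Now take a type, with its chosen forms. Consider the polyhedron defined by the inequalities $v_{ja}(\bz)-v_{ia}(\bz)\geq0$ for all $a,i,j$ such that $j$ immediately follows $i$ in the $a$th order. It is nonempty, because it contains a large multiple of any configuration of that type. Let $\bz$ be its point of least norm. Then $\bz$ lies in the cone spanned by the gradients of the inequalities that hold with equality. By Carath\'eodory's theorem it is a combination, with positive coefficients, of a linearly independent set of those gradients. The selected inequalities link the pieces into intervals of each order. Close each interval into a cycle. The result is an independent, hence admissible, pattern $\sigma$, and $\bz=\bz(\sigma)$.

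To recover the type from $\sigma$ we need the order of the lines in each direction and the first piece of each line. The former is given by the signs of the differences of values at $\bz(\sigma)$. For the latter, write
\[
\bz(\sigma)=\sum_{i,a}y_{ia}\nabla v_{ia},
\]
with the $y_{ia}$ summing to zero along each line. By independence this expression is unique. Starting from the first piece of a line, the proper partial sums of the $y_{ia}$ are the negatives of the positive coefficients above. No other starting point on the cycle has all its proper partial sums negative, since two complementary arcs cannot both have negative sums.

So, given $\sigma$, the type is determined by the signs of $O(q^2)$ differences and arc sums. For fixed $\sigma$ and $\beta$, Cramer's rule expresses each of them as a polynomial of degree $O(q)$ in the $rd$ coefficients of the forms, divided by the Gram determinant of the equations, which is positive. By Warren's theorem there are $q^{O(1)}$ possible sign vectors.
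\end{proof}

\subsection{From patterns to types}\

We shall turn most tight patterns into exact ones by a few splits. The obstacles are short cycles and small dense subgraphs, which we treat together. Given $g$ and $q$, a \emph{knot} is a connected subgraph of $\Gamma(\sigma)$ that has $v\leq\log^2q$ vertices and at least $v-1+v/g$ edges. Every knot contains a cycle. For large $q$, every cycle of length at most $g$ is a knot.

\begin{lem}\label{L:knots}
Fix $g$, $K$, and $\eta>0$. Among the patterns on $[q]$ with $L$ lines, each of at most $K$ pieces, at most
\[
q^{\,rq-L-\eta q/g+o(q)}
\]
have a family of vertex-disjoint knots that covers at least $\eta q$ vertices. The bound is uniform in $L$.
\end{lem}

\begin{proof}
The lines of a pattern can be numbered in $L!\geq q^Le^{-q}$ ways. A pattern with numbered lines is determined by its incidence graph, the directions of the lines, and their cyclic orders. For the last two there are at most $r^LK^{rq}=e^{O(q)}$ choices. The graph has $rq$ edges and $V=q+L\leq(r+1)q$ labelled vertices. So it suffices to show that at most $q^{rq-\eta q/g+o(q)}$ such graphs contain a family of the stated kind.

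Suppose the family has $k$ knots, with $v\geq\eta q$ vertices and $f\geq v-k+v/g$ edges in all. Choose the covered vertices and one root in each knot in at most $3^V$ ways. Assign the other covered vertices to roots in at most $V^{v-k}$ ways. The $f\leq rq$ edges of the knots are chosen from at most $V\log^2q$ pairs, in $q^{o(q)}$ ways. The other edges can be chosen in at most $V^{2(rq-f)}/(rq-f)!\leq e^VV^{rq-f}$ ways. Multiply these bounds, use $v-k-f\leq-\eta q/g$, and sum over $k$, $v$, and $f$.
\end{proof}

\begin{prop}\label{P:lower}
For fixed forms in general position, $\rho(\cA_q)\geq q!^d\,c^q\,e^{-o(q)}$.
\end{prop}

\begin{proof}
Fix $0<\epsilon<1/5r$. Put $K=\lceil1/\epsilon\rceil$ and $\eta=\epsilon/K$, and take $g\geq10$ as in the Rank Theorem. Let $q$ be large. We modify each tight pattern on $[q]$ in four steps.

\emph{Step 1: short lines.} Cut the lines into arcs of at most $K$ pieces. This takes $i\leq rq/K\leq r\epsilon q$ splits and leaves $hq+i$ lines. By Lemmas~\ref{L:splits} and~\ref{L:knots}, the number of tight patterns for which the result has disjoint knots covering at least $\eta q$ vertices is at most
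\[
\sum_i\frac{(rq^2)^i}{i!}\,q^{\,dq-i-\eta q/g+o(q)}\leq q^{\,dq-\eta q/g+o(q)} .
\]
Theorem~\ref{T:tight} gives $b_q=q^{dq+o(q)}$. So we may discard these patterns and keep at least $b_q/2$.

\emph{Step 2: no knots.} Take a maximal family of disjoint knots. Isolate every piece that belongs to the family or lies on a line belonging to it. That is at most $K\eta q=\epsilon q$ pieces. The new incidence graph consists of stars and of a subgraph of the old graph that avoids the family. So it has no knots. Isolating more pieces will not create any.

\emph{Step 3: independence.} The pattern is admissible and its incidence graph has no cycle of length at most $g$. By the Rank Theorem and \eqref{E:dim}, its matrix has rank at least $hq-\epsilon q$. Choose a basis among the rows, and isolate the at most $\epsilon q$ pieces that have a row outside the basis. An isolated piece contributes a separate block $C$, whose rows are independent. So the resulting pattern $\sigma$ is independent.

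\emph{Step 4: exactness.} Suppose distinct parallel lines $\ell,\ell'$ have equal coordinates throughout $\cU(\sigma)$. Then the difference $\mathbf e_\ell-\mathbf e_{\ell'}$ of their unit vectors is a combination of the rows of $M(\sigma)$, in a unique way. Let $P(\ell,\ell')$ be the set of pieces whose rows are used. We claim that this set is large.

The rows of each such piece contribute a vector with at least three nonzero entries, by \eqref{E:three}. Join the piece to the lines at which those entries occur. In the resulting subgraph of $\Gamma(\sigma)$, every line other than $\ell$ and $\ell'$ has degree at least $2$, because the contributions to it cancel. A component with $v$ vertices and $f$ edges therefore has $v\leq f/3+f/2+1$, whence
\[
f-v+1\geq\frac{v-1}5\geq\frac v{10}.
\]
There are no knots, so $v>\log^2q$. Thus $|P(\ell,\ell')|>(\log^2q)/(r+1)$.

Select each piece independently with probability $\epsilon$. A given set $P(\ell,\ell')$ is missed with probability $o(q^{-2})$, and there are $O(q^2)$ such sets. Hence some selection of at most $2\epsilon q$ pieces meets all of them. Isolate the selected pieces.

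The pattern is still independent, and it is now exact. A coincidence involving a line of a selected piece is impossible by \eqref{E:three}. A coincidence between two other lines would express some $\mathbf e_\ell-\mathbf e_{\ell'}$ by rows of unselected pieces only, contrary to uniqueness.

\smallskip
The four steps use $j\leq5r\epsilon q$ splits in all and produce an exact pattern of surplus $j$. By Lemmas~\ref{L:splits} and~\ref{L:exact},
\begin{align*}
\frac{b_q}2&\leq\sum_{j\leq5r\epsilon q}\frac{(rq^2)^j}{j!}\binom{dq}j\frac{r^j}{j!}\,\rho(\cA_q)\\
&\leq\rho(\cA_q)\sum_{j\leq5r\epsilon q}\Big(\frac{(rq)^j}{j!}\Big)^3
\leq(q+1)\Big(\frac e{5\epsilon}\Big)^{15r\epsilon q}\rho(\cA_q).
\end{align*}
Let $\epsilon\to0$ and apply Theorem~\ref{T:tight}.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\subsection{The exact number depends on the moves}\

By \cite{CHZ,HZ}, the number $t_\pP(q)$ depends only on $q$ and $r$ when $q\leq3$ or $r\leq3$. There are no other such cases.

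\begin{thm}\label{T:depends}
Let $\pP$ be a rider with $r\geq4$ moves. There is a $q_0$ such that, for each $q\geq q_0$, some rider $\pP'$ with $r$ moves has $t_{\pP'}(q)>t_\pP(q)$. If the moves of $\pP$ include those of the queen, one can take $q_0=4$.
\end{thm}

\begin{proof}
Normalize the forms so that $\phi_1=x$, $\phi_2=y$, $\phi_3=x+y$, and $\phi_4=v_0x-u_0y$ with nonzero integers $u_0,v_0$. Apply Lemma~\ref{L:grid} with $k=1$ and an interval $I$ containing $0,1,u_0,v_0$, and let $q_0=|I|^2$. For the queen's moves, $u_0=v_0=1$ and $I=\{0,1\}$. Any further pieces are left unconstrained.

Let $f_1,\dots,f_p$ be independent equations of move hyperplanes, in the first three directions, that define $\cU$. The form $f=\phi_4(z_{u_0v_0}-z_{00})$ vanishes on $\cU$, so it depends linearly on $f_1,\dots,f_p$. Hence some choice of strict signs for $f_1,\dots,f_p,f$ occurs in no configuration.

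Obtain $\pP'$ by replacing $\phi_4$ with a nearby rational form that is not proportional to it. If the change is small enough, each of the finitely many labelled types of $q$ pieces survives. The new form $f$ does not vanish on $\cU$, so it is independent of $f_1,\dots,f_p$. The missing choice of signs now occurs on an open set, and it gives a new type.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions, Extensions}\label{last}

\subsection{The subexponential factor}\

Theorem~\ref{T:main} leaves a factor $e^{o(q)}$ undetermined, and the dependence on the moves found in Theorem~\ref{T:depends} is confined to that factor.

\begin{quest}
If $\pP$ and $\pP'$ have equally many moves, does $t_\pP(q)/t_{\pP'}(q)$ tend to $1$?
\end{quest}

A proof along our lines would need the exact rank of a typical pattern of bounded surplus, which is far more than the Rank Theorem provides.

\subsection{The number of subspaces}\

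We counted intersection subspaces with the weight $|\mu(\hat0,\cU)|$. That weight is what turned partitions into permutations and made the Ewens distribution available. What is the growth constant of the unweighted number of closed sets of the slope matroid?

\subsection{Forms in special position}\

Nonproportional forms in the plane are automatically in general position, so all riders are covered. For $d\geq3$ that is not so. Does the growth constant exist for every system of pairwise nonproportional forms that span the dual space, and is it determined by their matroid?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Dictionary of Notation}

\noindent
\begin{tabular}{@{}ll}
$b_q$ & number of tight patterns (Section~\ref{patterns})\\
$c=c_{r,d}$, $c_r=c_{r,2}$ & growth constant (Equation~\eqref{E:c})\\
$d$, $r$, $h=r-d$ & dimension, number of moves, lines owned by a piece\\
$q$ & number of pieces\\
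$s(S)$, $s(\sigma)$ & surplus (Section~\ref{subspaces})\\
$t_\pP(q)$ & number of unlabelled types of the rider $\pP$\\[4pt]
$\delta(\sigma)$ & deficiency (Section~\ref{slope})\\
$\theta$ & parameter of the Ewens distribution\\
$\lambda_*$, $x_*$ & location of the minimum of $F$ (Lemma~\ref{L:calculus})\\
$\mu$, $\rho$ & M\"obius function, number of regions\\
$\sigma$, $\Gamma(\sigma)$ & pattern and its incidence graph\\
$\phi_a$ & linear form of the $a$th move\\[4pt]
$A_j(q)$ & number of admissible patterns with surplus $j$\\
$C$, $M(\sigma)$ & matrices of relations for one piece and for a pattern\\
$F$, $G$, $Q$, $R$ & functions defined in Section~\ref{counting}\\
$L(S)$ & number of lines that meet $S$\\
$T(q)$ & number of labelled types for all forms together\\[4pt]
$\cA_q$, $\cU(\sigma)$ & move arrangement, subspace of a pattern
\end{tabular}

\begin{thebibliography}{99}

\bibitem{Al} N.~Alon, Tools from higher algebra, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1749--1783.

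\bibitem{Bj} A.~Bj\"orner, Shellable and Cohen--Macaulay partially ordered sets, \emph{Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem{BLS} C.~Bordenave, M.~Lelarge, and J.~Salez, The rank of diluted random graphs, \emph{Ann. Probab.} 39 (2011); arXiv:0907.4244.

\bibitem{CHZ} S.~Chaiken, C.~R.~H. Hanusa, and T.~Zaslavsky, A $q$-queens problem. I. General theory, \emph{Electron. J. Combin.} 21 (2014), no.~3, Paper 3.33.

\bibitem{CEGHR} A.~Coja-Oghlan, A.~A. Erg\"ur, P.~Gao, S.~Hetterich, and M.~Rolvien, The rank of sparse random matrices, arXiv:1906.05757.

\bibitem{FST} K.~Fukuda, S.~Saito, and A.~Tamura, Combinatorial face enumeration in arrangements and oriented matroids, \emph{Discrete Appl. Math.} 31 (1991), 141--149.

\bibitem{GW} P.~Gao and N.~Wormald, Orientability thresholds for random hypergraphs, arXiv:1009.5489.

\bibitem{HZ} C.~R.~H. Hanusa and T.~Zaslavsky, A $q$-queens problem. VII. Combinatorial types of nonattacking chess riders, arXiv:1906.08981.

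\bibitem{KS} C.~J. Klivans and E.~Swartz, Projection volumes of hyperplane arrangements, \emph{Discrete Comput. Geom.} 46 (2011), 417--426.

\bibitem{Kot} V.~Kot\v{e}\v{s}ovec, \emph{Non-attacking Chess Pieces}, 6th ed., self-published, 2013.

\bibitem{Le} M.~Lelarge, A new approach to the orientation of random hypergraphs, arXiv:1201.5335.

\bibitem{Lu} W.~L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, \emph{Geom. Funct. Anal.} 4 (1994), 455--481.

\bibitem{Pi} J.~Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{Sim} M.~Simkin, The number of $n$-queens configurations, \emph{Adv. Math.} (2023); arXiv:2107.13460.

\bibitem{Wa} H.~E. Warren, Lower bounds for approximation by nonlinear manifolds, \emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.

\bibitem{Wh} W.~Whiteley, Some matroids from discrete applied geometry, in \emph{Matroid Theory}, Contemp. Math. 197, Amer. Math. Soc., 1996, 171--311.

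\bibitem{Za} T.~Zaslavsky, \emph{Facing up to Arrangements: Face-Count Formulas for Partitions of Space by Hyperplanes}, Mem. Amer. Math. Soc., no.~154, 1975.

\end{thebibliography}

\end{document}
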